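# Gauge Classes of Deformations of Gentle $A_\infty$-Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the curved deformations of the gentle $A_\infty$-algebra of an arc collection on a closed marked surface, allowing loops and two-cycles. Every deformation is gauge equivalent to one of the orbigon deformations of Bocklandt and van de Kreeke, and we determine exactly when two of these are equivalent. In positive genus the answer is given by coordinate changes at the marked points. On the sphere these are corrected by genus zero Hurwitz numbers. The Hochschild dgla is formal if and only if the genus is positive.

## 1. Introduction

Arcs that cut a closed marked surface $(S,M)$ into polygons determine a gentle $A_\infty$-algebra, which is a model for the wrapped Fukaya category of $S\setminus M$ [Bo, HKK]. Its center is generated by the full turns $\ell_m$ around the marked points. To a central element
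$$r=r_0+\sum_{m\in M}r_m(\ell_m)$$
with infinitesimal coefficients, Bocklandt and van de Kreeke [BK] attach products $\mu_r$ that count branched disks, called orbigons. Their main theorem says that, for an arc collection without loops or two-cycles, every curved deformation is gauge equivalent to some $\mu_r$. The hypothesis excludes all surfaces with one or two marked points, and the theorem does not say which $\mu_r$ are equivalent to each other.

In this paper we remove the hypothesis and determine the equivalences (Theorem 3.11). In positive genus, $\mu_r$ and $\mu_{r'}$ are equivalent precisely when
$$r'_0=r_0,\qquad r'_m=r_m\circ\varphi_m,\qquad \prod_m\frac{d\varphi_m}{dt}(0)=1$$
for coordinate changes $\varphi_m$ that fix $0$ and deform the identity. On the sphere this criterion is false. There we complete each $r_m$ to a Laurent series whose polar part counts branched covers by spheres, and the gauge classes are the orbits of explicit vector fields built from these series.

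We also show that the Hochschild dgla is formal if and only if the genus is positive (Theorem 3.9). Formality is asserted in [BK, §3.4] for all arc collections without loops or two-cycles. Our result extends that statement in positive genus and disproves it on the sphere. Remark 3.10 explains the discrepancy.

The Hochschild cohomology itself is known. It was computed in [BK], and van de Kreeke [K1] supplied even cocycles in the remaining cases. A spectral sequence approach to its $L_\infty$-structure is developed in [K2]. For graded surfaces with at least one stop, Opper [Op] computes the cohomology, and Barmeier, Schroll and Wang [BSW] describe the $\mathbb Z$-graded deformations. Here there are no stops, the grading is by $\mathbb Z_2$, and the space of deformations is infinite-dimensional. We reprove the facts about cohomology that we need.

Our method is to collect all products in one matrix $Y$ of Laurent series. Cutting orbigons along an edge, as in [BK, §2.2] and in Tutte's enumeration of maps [Tu], gives a single equation for $Y$. This equation yields the $A_\infty$-axioms in Section 2 and the gauge action in Section 3.

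## 2. Curved gentle algebras

### 2.1. Arcs, ends and turns

Let $S$ be a closed connected oriented surface of genus $g$. Let $M\subset S$ be finite and nonempty, with $|M|\ge3$ if $g=0$. Fix a cell decomposition of $S$ with vertex set $M$ and oriented edges, called *arcs*. As everywhere in [BK], each face $f$ has $k_f\geq 3$ sides. We impose no other condition.

Every arc, including a loop, has two *ends* $e,\bar e$. Put $\epsilon(e)=1$ for the initial end and $\epsilon(e)=-1$ for the final end.

A *turn* $\gamma$ of length $n\in\mathbb Z$ starts at an end $\gamma^-$ and moves $n$ steps anticlockwise around its marked point, arriving at an end $\gamma^+$. Its winding number $\operatorname{wd}\gamma$ is $n$ divided by the valence of that point. Its parity is given by $(-1)^{|\gamma|}=\epsilon(\gamma^-)\epsilon(\gamma^+)$. Turns form a groupoid, with $\beta\alpha$ defined when $\alpha^+=\beta^-$.

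An *angle* is a turn of positive length, and an *arrow* is a turn of length one. The arrows form a quiver $Q$ whose vertices are the arcs. An angle around $m$ with integral winding number $j$ is *full of type* $(m,j)$. The pairs $p=(m,j)$ with $j\ge1$ are called *orbifold points*.

The *gentle algebra* $A$ has as its $\mathbb C$-basis the angles and one idempotent $1_a$ for each arc. The product of two angles is their composite if it is defined, and zero otherwise. Let $\ell_m$ be the sum of the full angles of type $(m,1)$. Let $Z$ be the span of the central elements $1$ and $\ell_m^j$.

Until §3.5, $R$ is a commutative $\mathbb C$-algebra with a nilpotent ideal $R^+$, and
$$r=r_0+\sum_{m,j}r_{(m,j)}\ell_m^j\in Z\otimes R^+.$$
We put $r_\gamma=r_p$ if the angle $\gamma$ is full of type $p$, and $r_\gamma=0$ for other angles.

### 2.2. Orbigons and spheres

**Definition 2.1.** A *cover* is a compact oriented surface with a finite cell decomposition and a map to $S$ that takes each open cell homeomorphically onto an open cell, preserving the orientation of 2-cells. Covers are taken up to isomorphism over $S$.

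An interior vertex over $m$ with local degree $j$ has *type* $(m,j)$. The *weight* $\operatorname{wt}$ of a cover is the product of the $r_p$ over its interior vertices. A cover is an *orbigon* if it is a closed disk, and a *sphere* if it is a 2-sphere.

At each boundary vertex an orbigon sweeps out an angle, called a *corner*. After choosing a root corner, we list the corners as $(\alpha_1,\dots,\alpha_k)$, where $k\geq1$ and $\alpha_{i+1}^-=\overline{\alpha_i^+}$ cyclically. The corners and the types of the interior vertices determine the number of edges, so only finitely many orbigons share these data.

These are the orbigons of [BK]. One recovers the inductive description given there by cutting all interior edges not dual to a chosen spanning tree of the dual graph.

**Definition 2.2.** The *Hurwitz potential* is the formal series in the variables $r_p$
$$F=\sum_{\text{spheres }\Sigma}\frac{\operatorname{wt}\Sigma}{|\operatorname{Aut}\Sigma|}.$$
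Write $F_p$, $F_{p,q}$ for its partial derivatives, evaluated at $r$, and put
$$\tilde r_m=r_0+\sum_{j\ge1}\big(r_{(m,j)}t_m^j+jF_{(m,j)}t_m^{-j}\big)\in R((t_m^{-1})).$$

If $g\ge1$ then $F=0$, by the Riemann–Hurwitz formula. If $g=0$, every sphere has at least three vertices, so $F_p$ and $F_{p,q}$ vanish at $r=0$. The same Hurwitz numbers appear in Rossi's computation of the Gromov–Witten potentials of orbifold spheres [Ro].

**Lemma 2.3.** Cutting along the marked edge is a bijection between the following two sets:

1. orbigons with a marked end of an interior edge at a boundary vertex, together with spheres with a marked end of an edge;
2. ordered pairs of orbigons rooted at corners $\beta,\alpha$ with $\alpha^+=\beta^-$, together with orbigons rooted at a full corner.

*Proof.* Consider first an orbigon in (1). If the unmarked end of the edge lies on the boundary, the cut produces two disks. One of them has a single corner exactly when the edge is a loop. If the unmarked end is interior, the cut produces one disk with at least three corners, and the new corner is full.

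Cutting a sphere produces two disks with one corner each if the edge is a loop. Otherwise it produces one disk with two full corners.

In all cases we place the roots at the unmarked end. The inverse glues the edge where $\alpha$ stops to the edge where $\beta$ starts, or glues the two edges of the full corner. The cases above exhaust (2), because the only corner of a one-cornered orbigon is never full. ∎

### 2.3. The products, words and matrices

We use the conventions of [BK]. Cochains are multilinear over the span of the $1_a$, and $\|\cdot\|$ denotes shifted parity. A cochain is *normalized* if it vanishes whenever an input is an idempotent. We put
$$(\kappa\circ\nu)(b_k,\dots,b_1)=\sum(-1)^{\|\nu\|(\|b_1\|+\dots+\|b_i\|)}\kappa(\dots,\nu(\dots,b_{i+1}),b_i,\dots,b_1).$$

**Definition 2.4** ([BK]). Start from $\mu_r^0=r$ and $\mu_r^2(b',b)=(-1)^{|b|}b'b$. For every rooted orbigon with corners $(\alpha_1,\dots,\alpha_k)$, and every angle $\gamma$ for which the composite exists, add the terms
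$$(\alpha_k,\dots,\alpha_1)\mapsto \operatorname{wt}\cdot1_a,\qquad(\gamma\alpha_k,\dots,\alpha_1)\mapsto\operatorname{wt}\cdot\gamma,\qquad(\alpha_k,\dots,\alpha_1\gamma)\mapsto(-1)^{|\gamma|}\operatorname{wt}\cdot\gamma .$$
Here $a$ is the arc of $\alpha_1^-$. The resulting cochain is $\mu_r$. The *gentle $A_\infty$-algebra* is $(A,\mu)$ with $\mu=\mu_0$.

**Words.** For each angle $\beta$ take a letter $x_\beta$ of parity $|\beta|+1$, running from the arc of $\beta^-$ to the arc of $\beta^+$. Let $B$ be the algebra of possibly infinite $R$-combinations of composable words, read from left to right. It has an empty word $1_a$ at each arc. Let $B^\circ=\bigoplus_a1_aB1_a$.

A *derivation* $\eta$ of $B$ always kills the $1_a$, and each word must occur in only finitely many $\eta(x_\gamma)$. Let $N$ be the derivation with $Nx_\gamma=x_\gamma$.

A cochain $\nu$ with values in $A\otimes R$ defines a derivation $\nu^*$ and an element $\nu^\flat\in B^\circ$. The coefficient of $x_{\beta_1}\cdots x_{\beta_k}$ in $\nu^*x_\gamma$ is the coefficient of $\gamma$ in $\nu(\beta_k,\dots,\beta_1)$. Its coefficient in $\nu^\flat$ is that of the idempotent. Normalized cochains correspond bijectively to such pairs.

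Put $d=\mu_r^*$ and $w=\mu_r^\flat$. For normalized $\nu$ and a letter $x$, the definition of $\circ$ gives
$$\begin{aligned}(\nu\circ\mu_r)^*x&=d\nu^*x,&(\nu\circ\mu_r)^\flat&=d\nu^\flat,\\ (\mu_r\circ\nu)^*x&=\nu^*dx+[\nu^\flat,x],&(\mu_r\circ\nu)^\flat&=\nu^*w.\end{aligned}\tag{2.1}$$
The idempotents are strict units for $\mu_r$. Hence the curved $A_\infty$-axioms $\mu_r\circ\mu_r=0$ amount to
$$d^2+[w,-]=0,\qquad dw=0.\tag{2.2}$$

Let $O_\alpha=\sum\operatorname{wt}\cdot x_{\alpha_2}\cdots x_{\alpha_k}$, summed over the rooted orbigons with $\alpha_1=\alpha$. Definition 2.4 says that $w=r_0+\sum_\alpha x_\alpha O_\alpha$ and
$$dx_\gamma=r_\gamma+\sum_{\gamma=\beta\alpha}(-1)^{|\alpha|}x_\alpha x_\beta+\sum_\alpha O_\alpha x_{\gamma\alpha}+(-1)^{|\gamma|}\sum_\alpha x_{\alpha\gamma}O_\alpha .\tag{2.3}$$

**Matrices.** Let $\mathcal L$ consist of the families $U=(U_\gamma)$, indexed by all turns, where $U_\gamma\in B$ runs from the arc of $\gamma^-$ to that of $\gamma^+$. For each word, we require the lengths of the turns at which it occurs to be bounded above. The product, the parity and the action of derivations are
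$$(UU')_\gamma=\sum_{\gamma=\beta\alpha}U_\alpha U'_\beta,\qquad|U|=|U_\gamma|+|\gamma|,\qquad(\eta U)_\gamma=\epsilon(\gamma^-)^{|\eta|}\eta(U_\gamma).$$
With this sign, $\eta$ is a graded derivation of $\mathcal L$. The sign of the length splits $\mathcal L$ as $\mathcal L_-\oplus\mathcal L_0\oplus\mathcal L_+$.

Let $t_m^j$ be the matrix with entry $1$ at each turn around $m$ of winding number $j\in\mathbb Z$. This makes $\prod_mR((t_m^{-1}))$ a central subalgebra of $\mathcal L$. It contains $\tilde r=(\tilde r_m)_m$, and it contains $Z\otimes R$ via $\ell_m=t_m$.

We index turns of length zero by ends. For $b\in B^\circ$ define $\hat b\in\mathcal L_0$ by $\hat b_e=\epsilon(e)^{|b|}1_ab$, where $a$ is the arc of $e$. The inner derivation $[b,-]$ acts on $\mathcal L$ as $[\hat b,-]$. The supertrace
$$\operatorname{tr}U=\sum_e\epsilon(e)^{|U|+1}U_e\in B^\circ$$
commutes with derivations. It vanishes exactly when the $\mathcal L_0$-part of $U$ has the form $\hat b$.

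Let $\operatorname{rot}$ move the first letter of a closed word to the back, with the Koszul sign. Let $B_\natural=B^\circ/(1-\operatorname{rot})B^\circ$ be the space of cyclic words. Write $\langle U,U'\rangle\in B_\natural$ for the class of $\operatorname{tr}(UU')$. Then $\langle U,U'\rangle=(-1)^{|U||U'|}\langle U',U\rangle$.

Define odd matrices $X\in\mathcal L_+$, $\Psi\in\mathcal L_-$ and $Y$ by
$$X_\alpha=\epsilon(\alpha^+)x_\alpha,\qquad\Psi_{\alpha^{-1}}=\epsilon(\alpha^+)O_\alpha,\qquad Y=X+\Psi .$$
The cyclic derivatives [Ko1] of $h\in B_\natural$, with suitable signs, are the entries of a *gradient* $G(h)\in\mathcal L_-$. It satisfies $\eta h=\langle\eta X,G(h)\rangle$ for all derivations $\eta$.

The *boundary word* $x_{\alpha_1}\cdots x_{\alpha_k}$ of an orbigon satisfies $(-1)^{|x_{\alpha_i}|}=\epsilon(\alpha_i^-)\epsilon(\alpha_{i+1}^-)$. It is therefore even, and the class of $\epsilon(\alpha_1^-)x_{\alpha_1}\cdots x_{\alpha_k}$ does not depend on the root. Thus $\Psi=G(P)$ for
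$$P=\sum_{\text{rooted orbigons}}\frac{\operatorname{wt}}k\,\epsilon(\alpha_1^-)\,x_{\alpha_1}\cdots x_{\alpha_k}.\tag{2.4}$$

Part (b) of the next lemma is the graded form of Voiculescu's criterion [Vo].

**Lemma 2.5.** Let $\theta\in\mathcal L_-$.

(a) If $\langle\eta X,\theta\rangle=0$ for all even $\eta$, then $\theta=0$.

(b) $\theta$ is a gradient if and only if $\operatorname{tr}[X,\theta]=0$. In that case $\theta=G(h)$ with $Nh=\langle X,\theta\rangle$.

(c) $\langle\eta Y,\eta'Y\rangle=0$ for even $\eta$ and arbitrary $\eta'$.

*Proof.* (a) Fix a word $\omega$ occurring in $\theta_{\alpha^{-1}}$. Add full turns to $\alpha$ to obtain an angle $\alpha'$ whose letter does not occur in $\omega$. Let $\eta$ send $x_\alpha$ to $x_{\alpha'}$ and kill the other letters. The cyclic word $x_{\alpha'}\omega$ has no symmetry and arises only from $\omega$, so it survives in $\langle\eta X,\theta\rangle$.

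(b) We have $\operatorname{tr}[X,\theta]=(1-\operatorname{rot})\operatorname{tr}(X\theta)$, and $\operatorname{tr}(X\theta)$ determines $\theta$. For a cyclic word $h$, the element $\operatorname{tr}(XG(h))$ is the sum of its signed rotations. Both claims follow.

(c) Expand $\eta(\eta'P)-\eta'(\eta P)=\langle[\eta,\eta']X,\Psi\rangle$ by the Leibniz rule. Up to an overall sign, what remains is $\langle\eta X,\eta'\Psi\rangle+\langle\eta\Psi,\eta'X\rangle=0$. ∎

### 2.4. The curved $A_\infty$-axioms

In a cyclic word, the junction between consecutive letters $x_\alpha x_\beta$ is a *seam* if $\beta^-=\alpha^+$. It is a *side* if $\beta^-=\overline{\alpha^+}$.

**Lemma 2.6.** $\ \frac13\langle Y,Y^2\rangle+\langle\tilde r,Y\rangle=0$.

*Proof.* The left side equals $\langle X^2,\Psi\rangle+\langle\tilde r,X\rangle+\langle X,\Psi^2\rangle+\langle\tilde r,\Psi\rangle$. Written out, this is
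$$\sum\epsilon(\alpha^+)x_\alpha x_\beta O_{\beta\alpha}+\sum\epsilon(\gamma^+)jF_{(m,j)}x_\gamma+\sum\epsilon(\alpha^+)x_{\beta\alpha}O_\beta O_\alpha+\sum\epsilon(\gamma^+)r_\gamma O_\gamma ,$$
where $\gamma$ runs over the full angles and $(m,j)$ is its type. The first two sums run over the set (1) of Lemma 2.3, with the marked vertex of a sphere left unweighted. The last two run over the set (2).

Corresponding terms have the same weight and the same cyclic word. This word has exactly one seam, at the image $e$ of the marked end. The word is odd, so rotating it costs no sign. Its sign is $\epsilon(e)$ in the first two sums and $\epsilon(\bar e)=-\epsilon(e)$ in the last two. ∎

**Theorem 2.7.** We have
$$dY=Y^2+\tilde r-\hat w,\tag{2.5}$$
and $\mu_r$ is a curved $A_\infty$-structure.

*Proof.* For an angle $\gamma$ we have $(dY)_\gamma=(-1)^{|\gamma|}dx_\gamma$, so the $\mathcal L_+$-part of (2.5) is (2.3). The $\mathcal L_0$-part holds because
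$$(Y^2)_e=\sum_{\alpha^-=e}x_\alpha O_\alpha+\sum_{\alpha^+=e}O_\alpha x_\alpha$$
lists the boundary words that start at $e$ or at $\bar e$. Hence $\theta=dY-Y^2-\tilde r+\hat w$ lies in $\mathcal L_-$.

Applying an even derivation $\eta$ to Lemma 2.6 gives $\langle\eta Y,Y^2+\tilde r\rangle=0$. Moreover $\langle\eta Y,\hat w\rangle=0$ because $Y$ has no $\mathcal L_0$-part, and $\langle\eta Y,dY\rangle=0$ by Lemma 2.5(c). So $\langle\eta X,\theta\rangle=0$, and therefore $\theta=0$.

Applying $d$ to (2.5) now gives $d^2Y=-[\hat w,Y]-d\hat w$. The $\mathcal L_+$- and $\mathcal L_0$-parts of this identity are (2.2). ∎

That the axioms should persist in the presence of loops and two-cycles is remarked without proof in [BK, §2.3].

## 3. Hochschild cohomology and gauge equivalence

### 3.1. Definitions

Let $\operatorname{CC}$ be the Hochschild complex of $(A,\mu)$, graded by shifted parity. Its bracket is the graded commutator of $\circ$, its differential is $\delta=[\mu,-]$, and its cohomology is $\operatorname{HH}$. The normalized cochains form a quasi-isomorphic subalgebra. We write $\nu^n$ for the component of $\nu$ of arity $n$. Since faces have at least three sides, so do all orbigons without interior vertices. Hence $\mu^1=0$ and $\mu^2$ is the signed product of $A$.

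For $z\in Z\otimes R$, let $\partial_z$ denote differentiation with respect to $r$ in the direction $z$. We write $\partial_p$ when $z=\ell_m^j$ and $p=(m,j)$. By Theorem 2.7, $\nu_z=\partial_z\mu_r|_{r=0}$ is an odd cocycle with $\nu_z^0=z$.

A function $\lambda$ on the arrows extends additively to angles and gives a derivation $\beta\mapsto\lambda(\beta)\beta$ of $A$. Call $\lambda$ *closed* if it sums to zero around every face. Attaching the faces to $Q$ gives a complex homotopy equivalent to $S\setminus M$. So the closed $\lambda$, modulo the inner ones, form $\mathrm H^1(S\setminus M,\mathbb C)$. Fix a complement $\Lambda$ of the inner ones. Let $\lambda_m$ be the value of $\lambda$ on one full turn around $m$. As $\lambda$ runs through $\Lambda$, the vector $(\lambda_m)_m$ takes all values with sum zero.

For $p=(m,j)$, let $D_p$ be the derivation $\beta\mapsto\operatorname{wd}(\beta)\ell_m^j\beta$. We have
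$$[\lambda,\lambda']=0,\qquad[\lambda,D_{(m,j)}]=j\lambda_mD_{(m,j)},\qquad[D_{(m,i)},D_{(m,j)}]=(j-i)D_{(m,i+j)},$$
and the $D_p$ at different marked points commute. Thus
$$\mathfrak g=\Lambda\oplus\bigoplus_p\mathbb CD_p$$
is a Lie algebra of derivations of $A$.

### 3.2. Cocycles and their lowest components

The result of this subsection is essentially that of [BK, §3.2]. We give a short independent proof. It begins with $\delta_2=[\mu^2,-]$, whose cohomology is also computed in [Bo, Op].

A *face path* is a possibly trivial path $\pi$ in $Q$ that follows consecutive corners of a face. By Bardzell's resolution [Ba], restricting cochains to face paths is a quasi-isomorphism for $\delta_2$. In each arity the target has a basis of pairs $(\pi,\beta)$, where $\beta$ is a basis element of $A$ parallel to $\pi$. Its differential is
$$(\pi,\beta)\mapsto\sum\pm(\alpha\pi,\alpha\beta)+\sum\pm(\pi\alpha,\beta\alpha).$$
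The sums run over the arrows $\alpha$ for which the first entry is a face path and the second is nonzero.

**Lemma 3.1.** Up to an acyclic summand, this complex is spanned by the pairs

1. $(1_a,1_a)$ and $(\alpha,\alpha)$;
2. $(1_a,\beta)$ and $(\alpha,\alpha\beta)$, with $\beta$ full;
3. $(\pi,1_a)$ and $(\alpha\pi,\alpha)$, with $\pi$ running $i\ge1$ times around a face $f$.

*Proof.* Take a pair outside the list whose entries share neither a first nor a last arrow. There are three possibilities:

- both entries are nontrivial, with $\beta^\pm=\overline{\pi^\pm}$;
- $\pi$ is trivial and $\beta^+=\overline{\beta^-}$;
- $\beta$ is trivial and $\pi^+=\pi^-$.

In each case the pair has exactly one extension on either side, and the two can be made simultaneously. The four resulting pairs span an acyclic square. Deleting a common first arrow and a common last arrow shows that every pair outside the list lies in exactly one such square. ∎

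Type (1) is the cellular cochain complex of $Q$. Type (2) gives the cochain complex of a circle for each $p=(m,j)$, with cohomology spanned by $\ell_m^j$ and $D_p$. So the $\delta_2$-cocycles of arity zero form $Z$. Every $\delta_2$-cocycle of arity one is the sum of an inner derivation, a $\lambda$, and a unique combination of the $D_p$.

**Proposition 3.2.** The map $\nu\mapsto\nu^0$ embeds $\operatorname{HH}^{\rm odd}$ in $Z$. Even cocycles have $\nu^0=0$, and taking $\nu^1$ modulo inner derivations embeds $\operatorname{HH}^{\rm even}$ in $\mathfrak g$.

*Proof.* We work with normalized cochains. For each face $f$ and $i\ge1$, fix a path $\pi$ as in (3). Let $\sigma_{f,i}(\nu)$ be the coefficient of $(\pi,1_a)$ in $\nu$, and put $\tau_{f,i-1}=\sigma_{f,i}\circ\delta$.

An idempotent in $(\delta\nu)(\pi)$ can only come from a term $\mu(\dots,\nu(\dots),\dots)$. The orbigon involved has no interior vertices, and all its corners but one are arrows of $f$. An interior edge would end at two distinct corners, so the orbigon is $f$ itself. Thus $\tau_{f,i}(\nu)$ is a signed sum of the coefficients of the $k_f$ pairs $(\alpha\pi,\alpha)$ of arity $ik_f+1$. In particular, $\tau_{f,0}(\lambda)$ is, up to sign, the sum of $\lambda$ around $f$.

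For fixed $f$ and $i$, the complex (3) is a cyclic bidiagonal square matrix with entries $\pm1$. Its kernel and cokernel have dimension at most one. The functional $\sigma_{f,i}$ is injective on the kernel. The functional $\tau_{f,i}$ is nonzero and kills the image, because $\tau_{f,i}\delta=0$. It is therefore an isomorphism on the cokernel.

Now let $\nu$ be a cocycle with $\nu^0=\nu^1=0$. All $\tau$ vanish on cocycles. The different $\tau$ involve disjoint sets of coefficients, so after subtracting some $\delta\kappa$ with $\kappa^0=0$ we may assume that all $\sigma$ vanish on $\nu$ too.

The lowest component $\nu^n$ is then $\delta_2\kappa$ for some $\kappa$ of arity $n-1\ge1$. By adding $\delta_2$-cocycles to $\kappa$ we arrange that all $\tau$ vanish on $\kappa$. Then $\nu-\delta\kappa$ starts in higher arity and is still killed by all $\sigma$. Iterating, we find that $\nu$ is a coboundary.

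For any cocycle, $\nu^0$ is a $\delta_2$-cocycle. If it vanishes, then $\nu^1$ is a $\delta_2$-cocycle killed by the $\tau_{f,0}$. The description of arities zero and one above finishes the proof. ∎

### 3.3. Generators of the gauge action

Let $D$ be the derivation of $\mathcal L$ given by $(DU)_\gamma=\operatorname{wd}(\gamma)U_\gamma$. On Laurent series it is $t\,\partial_t$.

**Definition 3.3.** For $\xi\in\mathfrak g\otimes R$ define a central element $v_\xi\in\mathcal L$, linearly in $\xi$, by
$$v_\lambda=\sum_m\lambda_mt_m^0,\qquad v_{D_p}=t_m^j-j\sum_{(m',i)}F_{p,(m',i)}\,t_{m'}^{-i}\quad\text{for }p=(m,j).$$
The *gauge vector field* of $\xi$ is obtained by discarding the negative powers in a product:
$$V_\xi(r)=(v_\xi\cdot D\tilde r)_{\ge0}.$$

This is an element of $Z\otimes R$, that is, its constant term is the same at all marked points. For $\xi=\lambda$ the constant term is zero. For $\xi=D_p$, the constant term at $m'$ is
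$$-j\,\partial_p\sum_i i\,r_{(m',i)}F_{(m',i)} .$$
The sum counts every sphere with multiplicity equal to its degree, so it does not depend on $m'$.

We will show that moving $r$ along $V_\xi$ is an infinitesimal gauge transformation. Put $\nabla=d-[Y,-]$, so that $\nabla^2=0$ by (2.2) and (2.5). Embed the normalized cochains in $\mathcal L$ by
$$\iota(\nu)=\nu^*Y+\widehat{\nu^\flat},$$
and let $T$ be the image. Then $\ker\operatorname{tr}=T\oplus\mathcal L_-$. By Lemma 2.5(c), $\langle\eta Y,T\rangle=0$ for even $\eta$.

**Lemma 3.4.** For a Laurent series $v$, an even derivation $\eta$ and $h\in B_\natural$ we have:

(a) $\iota[\nu,\mu_r]=\nabla\iota(\nu)$;

(b) $\iota(\partial_z\mu_r)=\partial_z\tilde r-\nabla\partial_z\Psi$ and $\nabla(vDY)=vD\tilde r$;

(c) $\langle\partial_z\tilde r,Y\rangle=-d\,\partial_zP$;

(d) $\langle\eta Y,\nabla U\rangle=-d\langle\eta Y,U\rangle-\langle[\eta,d]Y+\eta\hat w,U\rangle$;

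(e) $\nabla G(h)+G(dh)\in T$.

*Proof.* (a) By (2.1),
$$\iota[\nu,\mu_r]=d\iota(\nu)-(-1)^{\|\nu\|}\big(\nu^*(dY+\hat w)+[\widehat{\nu^\flat},Y]\big).$$
By (2.5), the expression in parentheses is $[\iota(\nu),Y]=(-1)^{\|\nu\|}[Y,\iota(\nu)]$.

(b) Apply $\partial_z$ and $D$ to (2.5).

(c) Applying $\partial_z$ to Lemma 2.6 gives
$$-\langle\partial_z\tilde r,Y\rangle=\langle Y^2+\tilde r,\partial_z\Psi\rangle=\langle dX,G(\partial_zP)\rangle=d\,\partial_zP.$$

(d) Applying $\eta$ to (2.5) gives $\nabla\eta Y=-[\eta,d]Y-\eta\hat w$. Insert this in $d\langle\eta Y,U\rangle=\langle\nabla\eta Y,U\rangle-\langle\eta Y,\nabla U\rangle$.

(e) The sum has zero trace by Lemma 2.5(b), so it lies in $T\oplus\mathcal L_-$. By (d), its pairing with $\eta Y$ is $-d\eta h-[\eta,d]h+\eta dh=0$. Its $\mathcal L_-$-component therefore vanishes by Lemma 2.5(a). ∎

Next we need an exactness property of cyclic words. We work modulo empty words, which both $d$ and $G$ kill.

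A *face word* is a cyclic word without seams whose letters are all arrows. It runs a whole number of times around a face. If a cyclic word has a side, composing the angles across all its seams gives its *merged word*.

A cyclic word is *admissible* in each of the following cases:

- it has no sides;
- it has no seams and is not a face word;
- it has both sides and seams, and its merged word is the boundary word of an orbigon.

Let $W_c\subset B_\natural$ consist of the formal combinations of admissible words with $c$ seams.

**Lemma 3.5.** (a) An orbigon whose boundary word differs from a face word in at most one letter is a single face.

(b) Let $\omega$ have $c$ seams, and suppose that it is a boundary word or that it is admissible with $c\ge1$. Replace one letter by one of the words in (2.3); this includes deleting a full letter. A nonempty result has $c\pm1$ seams. It is admissible if it has $c+1$ seams or no seams.

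*Proof.* (a) Let the face word run around $f$. No interior edge ends at a corner that is an arrow. So all boundary edges are consecutive sides of one cell over $f$. There are at least $k_f$ of them, so this cell is the whole disk.

(b) Splitting a letter adds a seam and preserves the merged word.

Inserting $O_\alpha x_{\gamma\alpha}$ or $x_{\alpha\gamma}O_\alpha$ switches the kind of one adjacent junction, and all new junctions are sides. If a side becomes a seam, the merged word changes by gluing an orbigon along that side. If a seam becomes a side, the result contains a letter of length at least two, so it is not a face word.

Deleting a full letter between two sides creates a seam, and the merged word changes by closing up that corner. In both gluing operations the outcome is an orbigon unless no sides remain, as in Lemma 2.3.

Any other deletion lowers $c$ by one. If it produced a face word, the merged word of $\omega$ would contradict (a). ∎

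**Lemma 3.6.** Let $h\in W_0\oplus W_2$, and suppose that $dh$ is a combination of one-letter words $x_\gamma$ with $\gamma$ full. Then $h=dh_1$ for some $h_1\in W_1$.

*Proof.* Write $d=d_++d_-$, where $d_\pm$ changes the number of seams by $\pm1$. By (2.2) we have $d^2=0$ on $B_\natural$, so $d_+^2=0$.

Write $d_+=d_s+d'$, where $d_s$ splits letters. Then $d_s^2=0$, and $d_s$ preserves the total length of the angles in a word. Each term of $d'$ either increases the total length, or lowers it by a bounded amount and has its coefficient in $R^+$.

Fix a merged word that is not a face word. Its splittings are indexed by the subsets of a nonempty set of positions, and under $d_s$ they form a cube with edge maps $\pm1$. Adding one fixed position pairs off all subsets, so the cube is acyclic. The corresponding summand of $(B_\natural,d_s)$ is the space of coinvariants of this cube under the finite group of rotational symmetries, so it is acyclic too.

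The same argument applies to the words without sides that wind $j$ times around $m$. The positions now lie on the $j$-fold cover of a circle around $m$. Only the empty subset is missing, so cohomology occurs only at one seam.

We can therefore fix a contraction $H$, defined over $\mathbb C$ and preserving these summands, that lowers the number of seams by one. It satisfies $d_sH+Hd_s=1$ except on face words and full one-letter words, which it kills. By the remark on lengths, the geometric series in $d'H+Hd'$ and in $Hd'$ converge coefficientwise.

Write $h=h_0+h_2$. The part of $dh$ with three seams gives $d_+h_2=0$. By Lemma 3.5(b), the operator
$$\Theta=d_+H+Hd_+=1+d'H+Hd'$$
preserves $W_2$. Both $\Theta$ and $\Theta^{-1}=\sum_n(1-\Theta)^n$ preserve $d_+$-cocycles. Hence $h_1=H\Theta^{-1}h_2\in W_1$ satisfies $d_+h_1=h_2$.

By Lemma 3.5(b) again, $h'=h-dh_1=h_0-d_-h_1$ lies in $W_0$. The element $d_+h'=dh$ is killed by $H$. Thus $(1+Hd')h'=Hd_+h'=0$, and so $h'=0$. ∎

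**Theorem 3.7.** For $\xi\in\mathfrak g\otimes R$ there is an even normalized cochain $\nu_\xi(r)$ with
$$[\nu_\xi(r),\mu_r]=\partial_{V_\xi(r)}\mu_r .$$
It is $R$-linear in $\xi$ and compatible with change of the base ring. The first component of $\nu_\xi(0)$ is $\xi$.

*Proof.* For $\xi=\lambda$ take the derivation $\lambda$ itself. Summing $\lambda$ over all cells of an orbigon gives
$$\sum_i\lambda(\alpha_i)+\sum j\lambda_m=0,$$
where the second sum runs over the types $(m,j)$ of the interior vertices. So $[\lambda,-]$ multiplies the terms of this orbigon by $\sum j\lambda_m$, and so does $\partial_{V_\lambda(r)}$. The two sides also agree on the curvature, and both kill the ordinary product.

Now let $\xi=D_p$ with $p=(m,j)$. Put $v=v_\xi$ and $z=V_\xi(r)$. By definition $v$ has no constant terms, and
$$Dv=j\,\partial_p\tilde r,\qquad\zeta:=vD\tilde r-\partial_z\tilde r\in\mathcal L_- .$$
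We will change $vDY-\partial_z\Psi$ by a $\nabla$-boundary so that it lands in $T$.

*Step 1: removing the trace.* Let $b\in B^\circ$ be the lift of $j\partial_pP$ given by the sum (2.4). Define $u_0\in\mathcal L_0$ by $(u_0)_e=\frac12\epsilon(e)1_ab$, so that $\operatorname{tr}u_0=b$.

Since $\operatorname{tr}\circ D=0$, we have $\langle v,DY\rangle=-j\langle\partial_p\tilde r,Y\rangle$. By Lemma 3.4(c), the element $db-\operatorname{tr}(vDY)$ therefore vanishes in $B_\natural$. Its words are full letters, or arise from boundary words by one replacement. So they are admissible with one seam.

Inverting $1-\operatorname{rot}$ on its image in each rotation class, we find an even $u_-\in\mathcal L_-$ with
$$\operatorname{tr}[X,u_-]=db-\operatorname{tr}(vDY),$$
such that all words of $\operatorname{tr}(Xu_-)$ are admissible with one seam. Put $u=u_0+u_-$ and
$$E=vDY-\partial_z\Psi-\nabla u .$$
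Then $\operatorname{tr}E=0$, so $E\equiv\theta$ modulo $T$ for an odd $\theta\in\mathcal L_-$.

*Step 2: the remainder is a gradient.* Lemma 3.4(b) gives
$$\nabla E=\zeta+\iota(\partial_z\mu_r).\tag{3.1}$$
As $\nabla T\subset T$, we get $\nabla\theta\equiv\zeta$ modulo $T$. Taking traces gives $\operatorname{tr}[X,\theta]=0$, so $\theta=G(h)$ by Lemma 2.5(b).

By Lemma 3.4(e), $G(dh)+\zeta$ lies in $T\cap\mathcal L_-=0$. Since $\zeta$ is a Laurent series, $dh$ is a combination of full one-letter words.

*Step 3: $h$ lies in $W_0\oplus W_2$.* We have $Nh=\langle X,\theta\rangle=\langle NY,E\rangle$. By Lemma 3.4(d),
$$Nh=\langle NY,vDY\rangle-N\partial_zP+d\langle X,u_-\rangle+\langle[N,d]X,u_-\rangle+\langle N\hat w,u_0\rangle .$$
We check the terms in turn.

- The first term contains three kinds of words. The words $x_\alpha x_\beta$ with $\beta\alpha$ full have two seams and no sides. The words of $x_\beta O_\alpha$, where $\alpha$ and $\beta$ differ by a nonzero number of full turns, lie in $W_0$ by Lemma 3.5(a). The words of $O_\beta O_\alpha$ with $\beta\alpha$ full arise by a deletion from those of $x_{\beta\alpha}O_\beta O_\alpha$. The latter are admissible with one seam by Lemma 2.3, so Lemma 3.5(b) applies.
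- The second term consists of boundary words of orbigons with an interior vertex. These lie in $W_0$ by Lemma 3.5(a).
- The third and fourth terms lie in $W_0\oplus W_2$ by Step 1 and Lemma 3.5(b).
- The last term consists of products of two boundary words, the second of which is not a face word. The two new junctions are both sides or both seams. In the first case the product lies in $W_0$. In the second case it has no sides, or its merged word bounds the two orbigons glued along an edge, so it lies in $W_2$.

*Step 4: conclusion.* Lemma 3.6 gives $h=dh_1$. By Lemma 3.4(e), $E+\nabla G(h_1)$ lies in $T$, so it equals $\iota(\nu)$ for an even cochain $\nu$. By Lemma 3.4(a) and (3.1),
$$\iota\big([\nu,\mu_r]-\partial_z\mu_r\big)=\zeta\in T\cap\mathcal L_-=0 .$$
We set $\nu_\xi(r)=\nu$. The only choices were $H$ and the partial inverse of $1-\operatorname{rot}$. Both are made once over $\mathbb C$, so the construction commutes with base change.

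Finally let $r=0$. Then $\iota(\nu)=t_m^jDY-\nabla u'$, where $u'\in u_0+\mathcal L_-$. The words of $\Psi$ have at least two letters, and $u_0$ contains no empty word. Comparing one-letter terms shows that $\nu^1(\beta)$ equals $D_p\beta$ plus paths shorter than $\beta$. But $\nu$ is an even cocycle, so $\nu^1$ is a derivation. By §3.2 no derivation shortens a path, and hence $\nu^1=D_p$. ∎

In particular we recover the cohomology found in [BK, K1].

**Corollary 3.8.** $\operatorname{HH}^{\rm even}=\mathfrak g$ and $\operatorname{HH}^{\rm odd}=Z$. The bracket is the commutator on $\mathfrak g$, the natural action of $\mathfrak g$ on $Z$, and zero on $Z$.

*Proof.* The cocycles $\nu_\xi(0)$ and $\nu_z$ show that the embeddings of Proposition 3.2 are onto. Brackets with an even class are read off from the lowest components. Differentiating $[\mu_r,\mu_r]=0$ twice shows that $[\nu_z,\nu_{z'}]$ is a coboundary. ∎

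### 3.4. Formality

We use the standard facts on $L_\infty$-morphisms from [Ko2], which hold unchanged for $\mathbb Z_2$-gradings.

**Theorem 3.9.** The dgla $\operatorname{CC}$ is formal if and only if $g\ge1$.

*Proof.* *Positive genus.* We first construct a $\mathbb Z$-grading. Drawing $Q$ on $S$ gives a cell decomposition with one 2-cell for each face and one for each marked point. Orient the cell of a face so that its boundary is the sum of its arrows.

An *elementary cochain* sends one sequence $(\beta_k,\dots,\beta_1)$ of basis elements to a basis element $\gamma$, and all other sequences to zero. Call it *contractible* if the loop $\gamma^{-1}\beta_k\cdots\beta_1$ is null-homotopic in $S$. The universal cover of $S$ is a plane, so a lift of such a loop bounds a unique finite 2-chain. Let $n_f$ be the total multiplicity in this chain of the cells over $f$, and put
$$\deg=k-1-\sum_fn_f(k_f-2).$$

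This degree is additive under composition. It lifts the shifted parity, because full turns are even and the arrows of $f$ have total parity $k_f$.

By Euler's formula, the terms of an orbigon with $i$ interior vertices have degree $1-2i$. So $\mu$ has degree $1$ and $\nu_z$ has degree $-1$. The elements of $\mathfrak g$ have degree $0$.

Let $C^i$ consist of the cochains supported on contractible elementary cochains of degree $i$, and let $\operatorname{pr}_i$ be the projection onto $C^i$. A composite of a contractible and a noncontractible cochain is noncontractible, so $\operatorname{pr}_{i+1}\delta=\delta\operatorname{pr}_i$. The inclusion of the $\mathbb Z$-graded dgla $C=\bigoplus_iC^i$ in $\operatorname{CC}$ is therefore injective on cohomology. It is also surjective, since $C$ contains the cocycles $\nu_z$ and $\bar\xi=\operatorname{pr}_0\nu_\xi(0)$.

The cohomology of $C$ thus lies in degrees $-1$ and $0$. The only higher bracket that its minimal model can have is a ternary one, $\bigwedge^3\mathfrak g\to Z$.

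We remove this bracket by the argument at the end of [BK, §3.4]. Write $A=Z\oplus A'$. Every element of $Z$ is the zeroth component of a cocycle in $C^{-1}$. So the cocycles in $C^{-1}$ have a complement $K$ whose elements satisfy $\kappa^0\in A'$. Perform homotopy transfer with this complement and the representatives $\nu_z$, $\bar\xi$. The projection $C^{-1}\to Z$ is then the $Z$-part of the zeroth component.

The ternary bracket is a sum of projections of terms $[\kappa,\bar\xi_3]$, where $\kappa\in K$ and
$$\delta\kappa=[\bar\xi_1,\bar\xi_2]-\overline{[\xi_1,\xi_2]}.$$
The right side has zero first component. So $\kappa^0$ is central, and hence zero. Since also $\bar\xi_3^{\,0}=0$, we get $[\kappa,\bar\xi_3]^0=0$. The ternary bracket vanishes.

*Genus zero.* Fix $m_1\in M$ and put
$$R=\mathbb C[q_m:m\neq m_1]/(q_m^2),\qquad r=\sum_{m\ne m_1}q_m\ell_m,\qquad q=\prod_{m\neq m_1}q_m .$$
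Let $p=(m_1,1)$. A sphere contributing to $F_p$ has only one vertex over $m_1$, and this vertex is unramified. The sphere therefore has degree one, and $F_p=q$.

The product $v_{D_p}D\tilde r$ has no positive powers. Its constant term, computed at $m_1$, is $-q$. By Theorem 3.7,
$$[\nu_{D_p}(r),\mu_r]=-q\,\nu_1,\tag{3.2}$$
where $\nu_1$ is the nullary cochain with value $1\in A$.

Suppose that $\operatorname{CC}$ is formal. Then there is an $L_\infty$-morphism $\Phi:\operatorname{CC}\to\operatorname{HH}$ inducing the identity on cohomology. It sends the Maurer–Cartan element $\mu_r-\mu$ to some $y\in Z\otimes R^+$. It also induces an $R$-linear chain map
$$(\operatorname{CC}\otimes R,[\mu_r,-])\to(\operatorname{HH}\otimes R,[y,-])$$
that reduces to the linear part of $\Phi$ modulo $R^+$. As $qR^+=0$, this map sends $q\nu_1$ to $q\cdot1$.

By (3.2), $q\cdot 1$ then lies in $[y,\mathfrak g\otimes R]$. This is impossible, because $\mathfrak g$ maps $Z$ into the span of the $\ell_m^j$ with $j\ge1$. ∎

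**Remark 3.10.** A triangle on the sphere has no loops or two-cycles, so it is a counterexample to the formality statement in [BK, §3.4]. The proof there uses a lemma of [BK, §3.1], according to which $\sum_m\deg\ell_m<0$ for every $\mathbb Z$-grading of $(A,\mu)$. The arrows of a face $f$ have total degree $k_f-2$, so this sum is in fact $4g-4+2|M|>0$. Note also that a sphere slit along one arc is an orbigon with two corners, even when there are no two-cycles.

Relation (3.2) can be compared with the mirror $(\mathbb C^3,xyz)$ of the three-punctured sphere [AAEKO]. The vector field $x^2\partial_x-xy\,\partial_y-q_2\partial_z$ sends the deformed potential $-xyz+q_2y+q_3z$ to the constant $-q_2q_3$.

We do not compute the whole minimal $L_\infty$-model in genus zero. The classification needs only the vector fields $V_\xi$.

### 3.5. The classification

From now on $R$ is a complete local Noetherian $\mathbb C$-algebra with maximal ideal $R^+$ and residue field $\mathbb C$. The constructions above extend to $R$ by passing to the limit over the rings $R/(R^+)^n$.

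A *curved deformation* is an element $\mu'\in\mu+\operatorname{CC}^{\rm odd}\widehat\otimes R^+$ with $[\mu',\mu']=0$. The gauge group $\exp(\operatorname{CC}^{\rm even}\widehat\otimes R^+)$ acts by $\exp(\nu)\mu'=e^{[\nu,-]}\mu'$.

Let $\xi\in\mathfrak g\widehat\otimes R^+$. By Picard iteration, the equation
$$\frac{d}{ds}r(s)=V_\xi(r(s)),\qquad r(0)=r$$
has a unique solution that is polynomial in $s$ modulo each power of $R^+$. We write $\xi*r=r(1)$.

**Theorem 3.11.** Let $(A,\mu)$ be the gentle $A_\infty$-algebra of any arc collection as in §2.1.

1. Every curved deformation over $R$ is gauge equivalent to $\mu_r$ for some $r\in Z\widehat\otimes R^+$.
2. $\mu_r$ and $\mu_{r'}$ are gauge equivalent if and only if $r'=\xi*r$ for some $\xi\in\mathfrak g\widehat\otimes R^+$.
3. Let $g\ge1$ and write $r=r_0+\sum_mr_m(\ell_m)$ with $r_m(0)=0$. Then $\mu_r$ and $\mu_{r'}$ are gauge equivalent if and only if
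$$r'=r_0+\sum_mr_m(\varphi_m(\ell_m))$$
for some $\varphi_m\in t+t\,\mathbb C[t]\widehat\otimes R^+$ with $\prod_m\frac{d\varphi_m}{dt}(0)=1$.

*Proof.* Throughout, $I$ denotes a power $(R^+)^n$ with $n\ge1$.

(1) Suppose that $\mu'\equiv\mu_r$ modulo $I$. For $n=1$ this holds with $r=0$. The difference $\mu'-\mu_r$ is an odd cocycle with coefficients in $I/IR^+$. By Corollary 3.8 it equals $\nu_z+[\eta,\mu]$ for some $z$ and some even cochain $\eta$, both with coefficients in $I$. Then $\exp(-\eta)\mu'\equiv\mu_{r+z}$ modulo $IR^+$. We iterate, and the corrections converge because $R$ is complete.

(2) Given $\xi$, apply Theorem 3.7 to $r(s)$ over the rings $(R/I)[s]$. Solve
$$\frac{d\mathsf g}{ds}\,\mathsf g^{-1}=\nu_\xi(r(s)),\qquad\mathsf g(0)=1$$
in the gauge group by iterated integration. This terminates modulo each $I$. By Theorem 3.7, $\mathsf g(s)^{-1}\mu_{r(s)}$ is constant. So $\mathsf g_\xi=\mathsf g(1)$ carries $\mu_r$ to $\mu_{\xi*r}$.

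Linearity in $\xi$ and compatibility with base change also give
$$\mathsf g_{\xi+\xi'}\equiv\exp(\nu_{\xi'}(0))\,\mathsf g_\xi\pmod{IR^+}\qquad\text{for }\xi'\in\mathfrak g\otimes I.\tag{3.3}$$

Conversely, suppose that $\mathsf g\mu_r=\mu_{r'}$. We claim that
$$\mathsf g=\mathsf g_\xi\exp([\mu_r,\kappa])$$
for some $\xi\in\mathfrak g\widehat\otimes R^+$ and $\kappa\in\operatorname{CC}^{\rm odd}\widehat\otimes R^+$. The second factor fixes $\mu_r$, so the claim gives $\mu_{r'}=\mu_{\xi*r}$. Comparing curvatures then gives $r'=\xi*r$.

Assume that the claim holds modulo $I$. Modulo $IR^+$ we then have $\mathsf g\equiv\exp(\eta)\,\mathsf g_\xi\exp([\mu_r,\kappa])$, where $\eta$ is even and has coefficients in $I$. Hence
$$\mu_{r'}-\mu_{\xi*r}\equiv[\eta,\mu]\pmod{IR^+}.$$
The right side has no zeroth component, so $r'\equiv\xi*r$. The left side therefore vanishes, and $\eta$ is a cocycle modulo $IR^+$.

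By Corollary 3.8, $\eta\equiv\nu_{\xi'}(0)+[\mu,\kappa']$, where $\xi'$ and $\kappa'$ have coefficients in $I$. By (3.3), the claim holds modulo $IR^+$ for $\xi+\xi'$ and $\kappa+\kappa'$. Passing to the limit proves it.

(3) Here $F=0$, so $V_\xi(r)=\xi(r)$ and $\xi*r=e^\xi(r)$. The element $\xi=\lambda+\sum c_pD_p$ kills $r_0$ and acts on $r_m$ as the vector field
$$\Big(\lambda_m+\sum_jc_{(m,j)}t^j\Big)t\,\partial_t .$$
These vector fields have arbitrary coefficients in $R^+$, subject only to $\sum_m\lambda_m=0$. Exponential and logarithm identify them with the substitutions $\varphi_m\in t+t\,\mathbb C[t]\widehat\otimes R^+$. Under this identification $\frac{d\varphi_m}{dt}(0)=e^{\lambda_m}$, which gives the stated condition. ∎

**Example 3.12.** Take $R=\mathbb C[[q]]$, fix $m_1\in M$, and let $r=q\sum_{m\ne m_1}\ell_m$. On the sphere, the computation leading to (3.2) gives
$$(qD_{(m_1,1)})*r=r-q^{|M|}.$$
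So $\mu_r$ and $\mu_{r-q^{|M|}}$ are gauge equivalent. In positive genus they are not, because $r_0$ is then an invariant.
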